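# Global branches of spatially localized structures near a codimension-three cusp-Turing bifurcation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Near a Lifshitz point, where a cusp meets a Turing instability, computations show that localized states undergo either standard or collapsed homoclinic snaking. We prove global results for these branches on the infinite line, with no numerical input and no transversality assumptions. On an explicit parameter interval, beginning at the onset of subcriticality, two branches leave the Turing point, never meet, and gain peaks without bound. Each has infinitely many folds unless the whole unstable manifold of the background consists of fronts, and we exclude this degeneracy on a family of parameter paths. In the strongly bistable regime a branch from the Turing point instead develops a single plateau and collapses onto the Maxwell point, which it crosses infinitely often. Localized states also exist at every parameter value between the Maxwell and Turing points. In particular, $u''''+\nu u''+u^3-u=0$ has homoclinic solutions for every $0<\nu<\sqrt8$, which was known for almost every $\nu$. The standard branches survive small nonvariational terms.

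## I. Introduction

Driven dissipative media, from optical cavities to vegetation, often support steady states in which a patch of one phase sits inside another. In such a localized structure (LS) the patch may be a piece of a periodic Turing pattern, or a plateau of a second homogeneous steady state (HSS). Both kinds occur near a Lifshitz point, where a Turing bifurcation meets the cusp that creates the second HSS [1,2]. The simplest normal form is

$$\partial_tu=\eta+\mu u-u^3-\nu\,\partial_x^2u-\partial_x^4u. \tag{1}$$

A quadratic term can be removed by shifting $u$. We take $\nu>0$, as a Turing instability requires.

### A. Localized structures and snaking

Parra-Rivas, Champneys, Al Saadi, Gomila and Knobloch [1] continued the LSs of (1) numerically in $\eta$, starting at the Turing point. For $\nu=2$ and $\mu$ below about $0.98$ they found *standard snaking*: the branch oscillates across an interval while the LS gains peaks. For larger $\mu$ they found *collapsed snaking*: the LS develops a plateau and the oscillations shrink onto the Maxwell point $\eta=0$.

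Standard snaking has been explained geometrically and by formal asymptotics [3–5]. The rigorous theory treats the two ends of a branch separately. Small LSs exist near the Turing point [6]. Very wide LSs snake in the standard [7] or collapsed [8] manner if suitable nondegenerate fronts are assumed to exist. Van den Berg, Duchesne and Lessard [9] verified these assumptions by computer, for standard snaking on particular parameter slices. We know of no earlier proof that connects the two ends.

### B. Other contexts

For $\eta=0$ and $\mu=1$, even the existence of an LS throughout the stable range $0<\nu<\sqrt8$ appears to have been open. Smets and van den Berg [10] proved it for almost every $\nu$, and Santra and Wei [11] for all $\sqrt\nu<0.934$.

Our method has several sources. Following a branch by a preserved nodal property is due to Rabinowitz [12], and global continuation was applied to a fourth-order equation with quadratic nonlinearity in [13]. Shooting on successive extrema, and bounds of the kind in Lemma 8, go back to Peletier and Troy [14]. The variable $|u'|^{3/2}$ and the convexity it reveals come from van den Berg and Vandervorst [15]. Ordering in the $(u,u')$ plane appears in [16].

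### C. Outline

Sections II and III introduce our nodal property, the sign of the third derivative at the extrema. Section IV treats the Turing point. Section V contains the main results:

- unbounded branches of localized patterns for $-\frac{29}{152}\nu^2<\mu\le\frac18\nu^2$ (Theorem 1);
- collapsed snaking, connected to the Turing point, for all large $\mu/\nu^2$ (Theorem 2);
- existence at every parameter value between the Maxwell and Turing points (Theorem 3).

Section VI adds the nonvariational terms left open in [1] (Theorem 4), and Section VII lists what remains unproved. Three calculations are placed in appendices.

## II. Preliminaries

Write the lowest HSS as $-b/3$ with $b>0$, and put $u=-b/3+w$. Steady states satisfy

$$w''''+\nu w''+f(w)=0,\qquad f(w)=cw-bw^2+w^3, \tag{2}$$

where $c=b^2/3-\mu$ and $\eta=-\frac b3\left(c-\frac29b^2\right)$. The potential is

$$F(w)=\int_0^wf=\frac{w^2}{4}\left[\Big(w-\frac{2b}{3}\Big)^2-\frac{6\eta}{b}\right].$$

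For $\eta\ge0$ we denote the zeros of the bracket by $w_-\le w_+$. For $\eta<0$ we set $w_-=\infty$. Thus $F(w)>0$ whenever $0\ne w<w_-$.

The *action* is the integral of $\frac12w''^2-\frac\nu2w'^2+F(w)$, and the conserved Hamiltonian is

$$H=w'w'''-\tfrac12w''^2+\tfrac\nu2w'^2+F(w). \tag{3}$$

Until Section VI all solutions have $H=0$, so $w''^2=2F(w)$ at each critical point. By reversibility, a solution is even about any point where $w'=w'''=0$. We call $(w,w',w'',w''')$ the *jet*, and call a solution *entire* if it is defined on $\mathbb R$. An LS is a nonzero even solution that decays at infinity.

For a zero $r$ of $f$ we use the function

$$\Theta_r=w'w''-(w-r)w''',\qquad \Theta_r'=w''^2+\nu(w-r)w''+(w-r)f(w). \tag{4}$$

**Lemma 1.** *For parameters in a bounded set, the jets of entire solutions are uniformly bounded.*

*Proof.* Let $\varphi=\theta^8$, where $\theta$ is a smooth cutoff equal to $1$ on $[-1,1]$. Multiplying (2) by $\varphi w$ gives

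$$\int\varphi\,\big(w''^2+\nu ww''+wf(w)\big)=\int\big(\tfrac12\varphi''''w^2-2\varphi''ww''\big).$$

Since $|\varphi''|\le C\theta^6$ and $|\varphi''''|\le C\theta^4$, Young's inequality yields $\int\varphi(w''^2+w^4)\le C$. This bounds $w$ in $H^2(-1,1)$, and (2) then bounds the jet. The estimate is invariant under translation. ∎

## III. Homogeneous steady states

The state $w=0$ is linearly stable when $\epsilon^2\equiv c-\nu^2/4>0$, which we assume. At fixed $\nu$ and $\mu>-\nu^2/4$ this means $b>b_T\equiv(3\mu+3\nu^2/4)^{1/2}$, or equivalently $\eta<\eta_T$, where $\eta_T$ is the Turing point. From the formula for $\eta$,

$$\eta_T\le0\iff\mu\le\nu^2/8.$$

For $r=0$, Eq. (4) becomes

$$\Theta_0'=\big(w''+\tfrac\nu2w\big)^2+w^2(\epsilon^2-bw+w^2). \tag{5}$$

Suppose that $\Theta_0'\ge\kappa w^2$, with $\kappa>0$, along an entire solution. As $\Theta_0$ is bounded, $w$ decays at both ends. Then so does $\Theta_0$, and therefore $w\equiv0$. This excludes nonzero entire solutions of small amplitude. It excludes all of them when $b^2<4\epsilon^2$, that is, when $b>2b_T$.

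### A. Linearized spatial dynamics

The spatial eigenvalues are $\pm\lambda,\pm\bar\lambda$, where $\lambda=\rho+i\omega$ and $\rho,\omega>0$. The unstable pair is nonresonant. Hence the unstable manifold consists of the solutions $U(ze^{\lambda x})$, $z\in\mathbb C$, where $U(z)=\mathrm{Re}\,z+O(|z|^2)$ is real analytic in $z$ and the parameters [17]. We extend $U$ by the flow for as long as the solution exists. Up to translation, the nonzero solutions are

$$V_s(x)=U(e^{\lambda x-2\pi is}),\qquad s\in\mathbb R.$$

Call a critical point **expanding** if

$$ww''<0,\qquad w''w'''>0,\qquad w<w_-.$$

At a critical point of $\mathrm{Re}(ze^{\lambda x})$ one has $w''=-|\lambda|^2w$ and $w'''=2\rho w''$. So the critical points in the tail of $V_s$ are expanding. Number them consecutively as $x_j(s)$, so that

$$\omega x_j-2\pi s+\arg\lambda-(j+\tfrac12)\pi\to0\qquad(j\to-\infty).$$

Even indices give maxima, and $x_j(s+1)=x_{j+2}(s)$.

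Every LS is $V_s(x+L)$ for some $s$ and $L$. We call $L$ its *half-width* and $V_s$ its *flank*. The LSs correspond to the zeros $z\ne0$ of the analytic map $z\mapsto(w'(0),w'''(0))$. Let $\mathcal Z$ be this zero set, with the parameters included. Over a compact parameter set $L$ is bounded below, and by Lemma 1 closed subsets of $\mathcal Z$ with bounded $L$ are compact.

An LS is **primary** if $w<w_-$ and all its critical points in $x<0$ are expanding. Let $\mathcal K_0$ and $\mathcal K_\pi$ be the sets of primary LSs with a central maximum and a central minimum, respectively. We fix the label $s$ of a primary LS by requiring $L=x_0(s)$ on $\mathcal K_0$ and $L=x_1(s)$ on $\mathcal K_\pi$.

A **front** is an entire solution $V_s<w_-$ all of whose critical points are expanding.

### B. Expanding oscillations

A *lap* is a maximal interval on which $w'\ne0$. On a lap put $\phi=|w'|^{1/2}$, and regard $y=|w'|^{3/2}$ as a function of $w$. Then $H=0$ takes the forms

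$$\phi''+\frac\nu4\phi=-\frac{F}{2\phi^3},\qquad \frac{d^2y}{dw^2}=-g(w,y)\equiv-\frac{3\nu}{4y^{1/3}}-\frac{3F(w)}{2y^{5/3}}. \tag{6}$$

Below $w_-$, the function $g$ is positive and strictly decreasing in $y$.

**Lemma 2.**

*(a) A nonconstant solution has no point where $w=w_-$, $w'=0$ and $w'''\le0$, with $w\le w_-$ just to the left. In particular it has no local maximum at the level $w_-$.*

*(b) A lap below $w_-$ has length at most $2\pi/\sqrt\nu$.*

*(c) Let a lap below $w_-$ join critical values of opposite sign and end at an expanding point. Then the next lap has greater speed $|w'|$ at each level of the first, and passes the level at which the first began. Unless it reaches $w_-$, it ends at a critical point with $ww''<0$.*

*Proof.* (a) At such a point $w''=0$, and the condition on the left forces $w'''=0$. If $\eta>0$, then $w''''=-f(w_-)>0$ and the point is a strict minimum. If $\eta=0$, the jet is that of an equilibrium. Both are impossible.

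(b) Apply Sturm comparison to the first equation in (6). Concavity of $\phi$ also excludes blow-up within the lap.

(c) Put the expanding point at $x=0$. Taylor expansion gives

$$w'^2=2w''(0)\,[w-w(0)]+\tfrac23w''(0)w'''(0)\,x^3+O(x^4). \tag{7}$$

Let $y_1$ and $y_2$ describe the laps before and after $x=0$. By (7), $y_2-y_1$ vanishes at $w(0)$ and is positive nearby. By (6) it is convex while positive, so it increases with the distance from $w(0)$. Hence $y_2$ is still positive where $y_1$ vanishes. If the second lap stays below $w_-$, it ends by (b), at a level where $F>0$. ∎

So the maxima of a primary LS increase, and its minima decrease, strictly towards the centre. Its central extremum is nondegenerate.

**Lemma 3.** *Let $V_{s_n}\to V_s$, possibly with varying parameters. Let $x_j$ be the first nonexpanding critical point of $V_s$, with $V_s<w_-$ up to $x_j$. If every $x_j(s_n)$ is expanding, then $V_s$ is a primary LS centred at $x_j$, and $x_{j+1}(s_n)$ is not expanding for large $n$.*

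*Proof.* By Lemma 2(c), $ww''<0$ at $x_j$. Hence $x_j(s_n)\to x_j$ and $w'''(x_j)=0$, so $V_s$ is even about $x_j$. The point $x_{j+1}$ is the mirror image of $x_{j-1}$. There $w''w'''<0$, and this inequality persists. ∎

**Lemma 4.** *Fix the parameters and $i\in\{0,1\}$. Let $\mathcal A_i$ be the set of $s$ for which $x_j(s)$ exists and is expanding for all $j\le i$. Then $\mathcal A_i$ is open and contains all sufficiently negative $s$. Each boundary point gives a primary LS centred at $x_i$.*

*Proof.* Only the last claim needs proof. Let $s_n\in\mathcal A_i$ tend to $s\notin\mathcal A_i$. Suppose that $V_s$ reaches $w_-$ before it has a nonexpanding critical point. The maxima ending the corresponding laps of $V_{s_n}$ then converge to the point of contact, since $V_s$ is not constant on an interval. This contradicts Lemma 2(a). So Lemma 3 applies for some $j\le i$, and its last assertion forces $j=i$. ∎

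**Lemma 5.** *Consider a compact set of parameters on which $\eta\neq0$.*

*(a) $\mathcal K_0$ and $\mathcal K_\pi$ are open and closed in $\mathcal Z$.*

*(b) If $L\to\infty$ along a sequence of primary LSs, then $s\to\infty$ and a subsequence of the flanks converges to a front.*

*(c) Every front tends to a periodic solution $P<w_-$, which has one positive maximum and one negative minimum per period and is even about both.*

*Proof.* (a) Openness holds because all critical points are nondegenerate and those in the tails remain expanding. Consider a limit of primary LSs. It lies below $w_-$ by Lemma 2(a). If its first nonexpanding critical point were not the centre, Lemma 3 would make it even about two points, hence periodic.

(b) Lemma 2(b) gives $s\to\infty$. Along a subsequence, $s$ converges modulo $1$. The limit flank is entire by Lemma 1, lies below $w_-$ by Lemma 2(a), and has no nonexpanding critical point by Lemma 3.

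(c) The extrema and the functions $y$ of successive laps are monotone and bounded, so they converge. In a limit of translates, adjacent laps have the same $y$. The maxima lie below $w_-$ by Lemma 2(a), and $w'''=0$ at the extrema by (7). This determines the limit. ∎

## IV. Weakly nonlinear analysis

Let $k^2=\nu/2$ and $X=\epsilon x$. Near a Turing point, the reversible $1{:}1$ normal form [6] provides coordinates $(A,B)\in\mathbb C^2$ with $w=2\epsilon\,\mathrm{Re}(Ae^{ikx})+O(\epsilon^2)$ and

$$A_X=B+O(\epsilon),\qquad 4k^2B_X=A-\chi|A|^2A+O(\epsilon),\qquad\chi=\frac{152b^2}{9\nu^2}-3.$$

The errors vanish at $A=B=0$ and are $C^1$-small on bounded sets, uniformly in $X$. The cubic coefficient is computed in [1, App. B]. The bifurcation is subcritical when $\chi>0$, that is, when $\mu>-29\nu^2/152$.

**Lemma 6.** *Near a subcritical Turing point, every $V_s$ has a nonexpanding critical point, and $V_s=O(\epsilon)$ up to the first one.*

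*Proof.* At $\epsilon=0$ the unstable manifold consists of the translates and phase rotations of $A=\sqrt{2/\chi}\,\mathrm{sech}(X/2k)$. Unstable manifolds depend continuously on uniformly $C^1$-small perturbations. So after a translation, every $V_s$ has an envelope within $o(1)$ of this profile on $X\le2$. Its maxima near $X=1$ are then lower than those near $X=0$. By Lemma 2(c), some critical point in $X<2$ is not expanding. ∎

A *path* will mean an analytic curve of parameters, $\tau\in[0,1]$, that starts at a subcritical Turing point and has $\epsilon^2>0$ for $\tau>0$. Fix $\tau_1$ so small that Lemma 6 holds on $(0,\tau_1]$. On all our paths we may also assume $\eta\ne0$ there.

**Lemma 7.** *Along a path, let $\mathcal K$ be open and closed in $\mathcal Z$. Suppose that it equals $\mathcal K_0$ or $\mathcal K_\pi$ for $\tau\le\tau_1$ and is empty at $\tau=1$. Then $\mathcal K$ contains a continuous curve, parametrized by $t\in\mathbb R$, with $\tau\to0$ as $t\to-\infty$, and with $\tau\ge\tau_1$ and $L\to\infty$ as $t\to+\infty$.*

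*Proof.* There are no fronts for $\tau\le\tau_1$. By Lemma 5, $\mathcal K$ is therefore compact over compact subintervals of $(0,\tau_1]$.

We claim that the map $(w'(0),w'''(0))$ has odd Brouwer degree around the slice of $\mathcal K$ at $\tau_1$. Use the coordinates $(s,L)$. Since $w''(0)\ne0$, the degree equals, modulo $2$, that of the scalar function $s\mapsto V_s'''(x_i(s))$. Cover the slice by finitely many disjoint $s$-intervals on which $x_i$ persists and the earlier critical points remain expanding. On these intervals the sign of the function decides whether $s\in\mathcal A_i$. Outside them, membership cannot change, by Lemma 4. Very negative $s$ belong to $\mathcal A_i$, and by Lemma 6 very positive $s$ do not. So the sign changes across an odd number of the intervals, which proves the claim.

Semianalytic sets have locally finite triangulations [18]. Hence the components of $\mathcal K$ are open and path connected, and finitely many meet the slice. One of them, $\mathcal C$, has odd degree there. By homotopy invariance, $\mathcal C$ meets every slice $\tau\in(0,\tau_1]$. For the same reason $\mathcal C\cap\{\tau\ge\tau_1\}$ is not compact, since the degree at $\tau=1$ is zero.

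The parts of $\mathcal C$ on the two sides of $\tau_1$ are thus noncompact locally finite complexes. Each has finitely many components, because every component meets the compact slice. By König's lemma, each contains a ray that leaves every compact set. Join the two rays within $\mathcal C$. ∎

## V. Global bifurcation diagrams for $\nu>0$

### A. Standard homoclinic snaking: Scenario I

Call a parameter value *exceptional* if every $V_s$ is a front. This is the situation in an integrable amplitude equation at its Maxwell point.

**Theorem 1.** *Consider a path with $\eta<0$ for $\tau>0$ that ends in the region $b^2<4\epsilon^2$. There are disjoint continuous curves $\Gamma_0\subset\mathcal K_0$ and $\Gamma_\pi\subset\mathcal K_\pi$, each with the following properties.*

*(i) As $t\to-\infty$, it tends to the Turing point with amplitude $O(\epsilon)$.*

*(ii) As $t\to+\infty$, the number of peaks above a fixed positive height tends to infinity, and $\tau(t)$ accumulates on a compact interval $I\subset(0,1)$. At each point of $I$, a sequence of flanks converges to a front from the HSS to a periodic pattern.*

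*(iii) Either $I$ has positive length, and the curve has infinitely many folds, or $I$ is a single exceptional point.*

*(iv) The limiting periodic patterns are spectrally stable for (1).*

*This applies to continuation in $\eta$ whenever*

$$-\tfrac{29}{152}\nu^2<\mu\le\tfrac18\nu^2.$$

*Proof.* The sets $\mathcal K_0$ and $\mathcal K_\pi$ are disjoint. They are open and closed by Lemma 5(a). At $\tau=1$ there are no LSs or fronts, by (5). Lemma 7 gives the curves, and Lemma 6 gives (i).

The accumulation set of the continuous function $\tau(t)$ is an interval. So (ii) follows from Lemma 5(b,c) and the monotonicity of the maxima.

If $I$ has positive length, $\tau(t)$ crosses its interior back and forth infinitely often. Suppose instead that $I=\{\tau_*\}$. The label $s(t)$ is continuous and tends to infinity, so it takes any prescribed value $s_0$ modulo $1$ along a sequence $t_n\to\infty$. By Lemma 5(b), $V_{s_0}$ is a front at $\tau_*$. This proves (iii). Part (iv) is Lemma 9 of Appendix A.

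In the stated range of $\mu$ the Turing point is subcritical and $\eta_T\le0$. Letting $b$ increase from $b_T$ to $3b_T$ gives a suitable path. ∎

The theorem also covers the usual quadratic-cubic Swift–Hohenberg equation [4],

$$w_t=-\epsilon^2w-(1+\partial_x^2)^2w+bw^2-w^3,$$

continued in $\epsilon^2$, for every $b$ with $27/38<b^2\le9/2$.

### B. Collapsed homoclinic snaking: Scenario II

For $\mu>0$ we rescale to $\mu=1$, which replaces $\nu$ by $\nu/\sqrt\mu$. When $|\eta|<\eta_f\equiv2/\sqrt{27}$, the function $f$ has three zeros $0<w_m<w_t$. A **mesa** is an LS that meets the level $w_m$ exactly twice.

**Theorem 2.** *There is a constant $K$ such that, for $\mu\ge K\nu^2$, a continuous curve of LSs with $\eta=\eta(t)$ leaves the Turing point in $\mathcal K_0$ and behaves as follows as $t\to\infty$.*

*(i) The LSs are mesas, and $L\to\infty$.*

*(ii) Along subsequences, their flanks converge to heteroclinic orbits from the lower HSS to the upper one.*

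*(iii) The parameter $\eta(t)$ tends to the Maxwell point $0$ and changes sign infinitely often.*

We begin with the limit $\nu=0$.

**Lemma 8.** *Let $\nu=0$, $\mu=1$ and $\eta\le\eta_f$. If $w$ is a nonconstant entire solution with $H=0$, then $|\eta|<\eta_f$ and $\frac12\sup w''^2<F(w_m)$.*

*Proof.* Put $E=\frac12\sup w''^2>0$. After passing to a limit of translates, we may assume that the supremum is attained at $x=0$. Then $w'''(0)=0$, so $r=w(0)$ satisfies $F(r)=E$. Equation (3) also gives $F(\sup w)\le E$ and $F(\inf w)\le E$.

Suppose that $w''(0)>0$. After a reflection, $w$ increases for small $x>0$. Since $w''$ cannot increase and $w''''=-f(w)$, we have $f>0$ just to the right of $r$. As $\sup w>r$ and $F(\sup w)\le F(r)$, the function $f$ is negative further to the right. Hence $0\le r<w_m<w_t$.

Suppose that $w''(0)<0$. In the same way, $f<0$ just to the left of $r$. If $r\le0$, then $F(\inf w)>F(r)$, which is impossible. Hence $w_m<r\le w_t$.

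In both cases $0<F(r)<F(w_m)$, so the three zeros are distinct. ∎

*Proof of Theorem 2.*

*Step 1: consequences for small $\nu$.* By Lemmas 1 and 8, entire solutions tend uniformly to zero when $\nu\to0$ and $\eta$ tends either to $\eta_f$ or to a value at most $-\eta_f$. We use this twice.

First, by (5), there is $\eta_0\in(-\eta_f,0)$ such that for small $\nu$ and $\eta\le\eta_0$ the only entire solution is $w=0$.

Second, choose $\eta_1<\eta_f$ close to $\eta_f$. For small $\nu$, every LS at $\eta_1$ has $\max w<w_+$. Since $F(\max w)\ge0$, Lemma 2(a) gives $w<w_-$. We take $\eta_1$ so close to $\eta_f$ that $w_-\le b/2$ for $\eta\ge\eta_1$, and that inequality (12) of Appendix C holds at $\eta_1$.

On $[\eta_0,\eta_1]$, Lemmas 1 and 8 show that $F(w_m)-\frac12w''^2$ has a positive lower bound, valid for all entire solutions and all small $\nu$. By (3), there is then a small $d>0$, independent of $\nu$, such that

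$$|w'|\ge d\quad\text{whenever}\quad|w-w_m|\le d. \tag{8}$$

Take $\nu\le d$. Since $f=w(w-w_m)(w-w_t)$, Eq. (4) gives

$$\Theta_r'\ge\tfrac12\big[w''^2+d^2(w-r)^2\big] \tag{9}$$

for $r=0$ where $w\le w_m-d$, and for $r=w_t$ where $w\ge w_m+d$.

*Step 2: the curve.* Let $\mathcal M$ be the set of mesas with $\eta_0\le\eta\le\eta_1$. By (8) it is open and closed in $\mathcal Z$ over this interval. Appendix C shows that $\mathcal M=\mathcal K_0$ at $\eta_1$. Therefore Lemma 7 applies to

$$\mathcal K=\mathcal M\cup\big(\mathcal K_0\cap\{\eta\ge\eta_1\}\big).$$

There are no fronts for $\eta\ge\eta_1$, by Appendix B. So $L$ is bounded on the part of $\mathcal K$ with $\eta\ge\eta_1$ and $\tau\ge\tau_1$. The curve is therefore eventually in $\mathcal M$, which proves (i).

*Step 3: the limit.* Let $V$ be a limit of flanks as $t\to\infty$. By (9) it cannot remain below $w_m-d$. By (8) it crosses to $w_m+d$, and it stays above this level because the mesas do so up to $x=L$. As $\Theta_{w_t}$ is bounded, (9) gives $V\to w_t$. Then $H=0$ requires $F(w_t)=0$, that is, $\eta=0$. This proves (ii) and shows that $\eta(t)\to0$.

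*Step 4: the oscillation.* On the plateau $\{w\ge w_m+d\}$ of a mesa, let $n_1$ count the zeros of $w-w_t$ and let $n_2$ count those of $w'$. Since $f'(w_t)\ge d^2>\nu^2/4$, the equilibrium $w_t$ is a saddle-focus, so $V-w_t$ changes sign infinitely often. Hence $n_1,n_2\to\infty$ along the curve.

Suppose that $w-w_t$ has a multiple zero while $\eta\ge0$, or that $w'$ has one on the plateau while $\eta\le0$. In either case (3) forces $\eta=0$, $w=w_t$ and $w'=w''=0$. So $\Theta_{w_t}=0$ at that point. But $\Theta_{w_t}$ increases strictly on the plateau and vanishes at the centre. The point is therefore the centre, where also $w'''=0$. Then $w\equiv w_t$, a contradiction.

It follows that $n_1$ is constant on any part of the curve with $\eta\ge0$, and $n_2$ on any part with $\eta\le0$. Neither inequality can hold for all large $t$. ∎

### C. The transition region: Scenario III

For $\nu^2/8<\mu<K\nu^2$ we do not determine the fate of the branch. The following existence result holds across this range and beyond it.

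**Theorem 3.** *Let $\mu>\nu^2/8$. For every $\eta\in[0,\eta_T)$, both $\mathcal K_0$ and $\mathcal K_\pi$ are nonempty. In particular, for every $0<\nu<\sqrt8$, the equation $u''''+\nu u''+u^3-u=0$ has two distinct even solutions that are homoclinic to $-1$ and satisfy $u<1$.*

*Proof.* By Lemma 4 it suffices to exclude $\mathcal A_i=\mathbb R$. In that case all critical points of all $V_s$ are expanding. By Lemma 10(a) of Appendix B, $|V_s|<w_-$, so every $V_s$ is entire.

Put $a(s)=V_s(x_0)$ and $p(s)=-V_s'''(x_0)$, and let $S(s)$ be the action of $V_s$ on $(-\infty,x_0(s)]$. The first variation formula gives

$$dS=p\,da+\big(F-\tfrac12w''^2\big)\,dx_0=p\,da.$$

The curve $(a(s),p(s))$ starts at the origin and stays in a bounded part of the open first quadrant. It is simple, because $(a,p)$ determines the jet.

Let $s_n$ be the first point where $a$ attains its maximum over $(-\infty,n]$. Then $s_n>n-1$, since $a(s+1)>a(s)$. Close the curve at $s_n$ by a vertical segment and a segment of the $a$ axis. The result is a Jordan curve enclosing the area $S(s_n)$. Thus $S(s_n)$ is bounded.

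On the other hand, we claim that for some $\kappa>0$,

$$S(s+1)-S(s)\ge\kappa-\kappa^{-1}\,[a(s+1)-a(s)]\qquad(s\ge0). \tag{10}$$

The left side is bounded, by Lemmas 1 and 2(b). If (10) failed for every $\kappa$, we could pass to a limit solution with two successive maxima of equal height and nonpositive action between them. Its two laps do not degenerate: their extrema and their speeds at $w=0$ are bounded away from zero by Lemma 2(c), and they stay below $w_-$ by Lemma 2(a).

At the intervening minimum $w'''\ge0$, and Lemma 2(c) forces $w'''=0$. The values of $w'''$ at the two maxima are then opposite and nonpositive, hence zero. The limit is periodic with nonpositive action, contrary to Lemma 10(b). This proves (10).

Summing (10) gives $S(s)\to\infty$ as $s\to\infty$, a contradiction. ∎

This result lets us rule out exceptional points on suitable paths.

**Corollary.** *Put $\mu=1$ and $\eta=-\delta/\nu$, and decrease $\nu$ from the Turing point until $b=3b_T$. For all small $\delta>0$, the curves $\Gamma_0$ and $\Gamma_\pi$ oscillate infinitely often across intervals of positive length.*

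*Proof.* Theorem 1 applies, so we need only show that the path has no exceptional point. Fix $\nu_0$ so small that Step 1 above holds for $\nu\le\nu_0$.

Let $\nu\le\nu_0$. For $\eta\le\eta_0$ there are no fronts. At an exceptional point with $\eta_0\le\eta<0$, the continuous function $a(s)$ would stay below $w_m-d$ by (8), and (9) excludes this.

For $\nu\ge\nu_0$ the path approaches the segment $\eta=0$, $\nu_0\le\nu\le\sqrt8$, as $\delta\to0$. Near $\nu=\sqrt8$ there are no fronts, by Lemma 6. At any other point of the segment, the right half of an LS from Theorem 3 has a critical point with $w''w'''<0$. This persists on the corresponding $V_s$ for nearby parameters. So a neighbourhood of the segment contains no exceptional point. ∎

## VI. Implication of nonvariational terms

The full Lifshitz normal form has two further terms, such as $uu_{xx}$ and $u_x^2$, which in general destroy the first integral [1,2]. We add $\gamma_1N_1+\gamma_2N_2$ to the right side of (1). Here $N_1$ and $N_2$ may be any polynomials in $(u,u_x,u_{xx})$ that are even in $u_x$ and vanish on constants. Write $\gamma=(\gamma_1,\gamma_2)$.

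**Theorem 4.** *Fix a path as in Theorem 1 and a small $\tau_1>0$. For all small $\gamma$ there are two disjoint curves of primary LSs in $\tau\ge\tau_1$. They start at $\tau_1$, near the small LSs of the unperturbed equation, and have properties (ii) and (iii) of Theorem 1. On the paths of the Corollary they have infinitely many folds.*

*Proof.* The equation remains analytic and reversible, and $w=0$ remains a saddle-focus on $[\tau_1,1]$. Now $H'=w'(\gamma_1N_1+\gamma_2N_2)$.

Let $R$ be the bound in Lemma 1, and consider only entire solutions with jets bounded by $R+1$. By compactness, for small $\gamma$ their jets are bounded by $R+\frac12$. This restriction is therefore open and closed in $\mathcal Z$.

We first recover the consequences of Lemma 2 along such a solution $V_s$, for as long as its critical points are expanding. In the tail they follow from the linearization. On leaving the tail, $H=O(\gamma)$, and the following holds with $\kappa>0$ independent of $\gamma$:

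($*$) The lap ending at $x_j$ joins nondegenerate extrema of opposite sign and modulus at least $\kappa$, and it crosses zero with speed at least $\kappa$.

Let $\mathcal J$ be the set of jets, with their parameters, at critical points of unperturbed entire solutions satisfying ($*$), $H=0$ and $w''w'''\ge0$. It is compact by Lemmas 1 and 2(b). Suppose that ($*$) holds at an expanding point $x_j$ of a perturbed solution, with $|H(x_j)|\le h$. If $h$ and $\gamma$ are small, the same lemmas show that the jet is close to $\mathcal J$. By Lemma 2 and continuity, the next lap has bounded length and ends at a nondegenerate extremum.

Let $\Delta_1=|w(x_{j+1})|-|w(x_{j-1})|$, and let $\Delta_2$ be the gain in the speed at $w=0$ between the two laps. These quantities, and the integrals of $w'N_1$ and $w'N_2$ over the two laps, are analytic in the jet and the parameters. By reversibility they all vanish when $w'''(x_j)=0$.

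The quotients $\Delta_{1,2}/|w'''(x_j)|$ are positive on $\mathcal J$. Where $w'''(x_j)\neq0$, this is Lemma 2(c). Where $w'''(x_j)=0$, let $\xi$ be the variation of $w$ as $w'''(x_j)$ moves in the expanding direction. The variation of $y$ is

$$\delta y=\tfrac32|w'|^{-1/2}(w'\xi'-w''\xi).$$

By (7) and the linearization of (6), it is positive and increasing along the next lap. In particular it does not tend to zero at $x_{j+1}$, so $-w''\xi>0$ there. This gives the positivity of both quotients.

Near $\mathcal J$ we therefore have

$$\Delta_{1,2}\ge C^{-1}|w'''(x_j)|,\qquad|H(x_{j+1})-H(x_{j-1})|\le C|\gamma|\,\Delta_1.$$

The first inequality propagates ($*$). The sum of the $\Delta_1$ telescopes and is bounded, so the second keeps $|H|\le C'|\gamma|<h$ at all critical points. This closes the induction. Along a front it also shows that $w'''(x_j)\to0$ and that the jets at maxima and at minima converge. Hence the front tends to a periodic solution.

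Lemmas 3 and 5 now hold with $\gamma$ as an extra parameter. At $\gamma=0$ there are no fronts at $\tau_1$, and no fronts or LSs at $\tau=1$. So for small $\gamma$ the slices at $\tau_1$ are uniformly compact and keep their odd degree, while those at $\tau=1$ are empty. The proofs of Lemma 7 and Theorem 1 then apply on $[\tau_1,1]$. Finally, by Lemma 3, a limit of exceptional points as $\gamma\to0$ is exceptional. This gives the last assertion. ∎

## VII. Conclusion

An LS has only one centre of symmetry, so the third derivative cannot change sign at any other extremum as the LS is continued. This nodal property carries the branches from the Turing point to arbitrarily wide patterns. For large $\mu/\nu^2$, the number of crossings of the middle HSS takes over as the preserved quantity and forces collapsed snaking.

Several questions remain open.

- We have not excluded exceptional points on every path. For continuation in $\eta$ in Scenario I, the unbounded branches are proved unconditionally, but their infinitely many folds are subject to the alternative in Theorem 1(iii).
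- The constant $K$ and the admissible sizes of $\delta$ and $\gamma$ come from compactness and are not explicit.
- The reconnections computed in [1] near $\mu=0.245\,\nu^2$ lie outside Theorems 1 and 2.
- We do not address uniqueness of the branches, temporal stability of the LSs, or the case $\nu<0$.

## Appendix A: Stability of the limiting pattern

**Lemma 9.** *If $P$ is the limit of a front, then for all $\psi\in H^2(\mathbb R)$,*

$$Q[\psi]\equiv\int\big(\psi''^2-\nu\psi'^2+f'(P)\psi^2\big)\,dx\ge0.$$

*Proof.* Put a maximum of $P$ at $0$, and let $w_n$ be the front translated so that its $n$th maximum is at $0$. Divide $P-w_n$ by the norm of its jet at $0$. A subsequence converges to a nonzero solution $\xi$ of the linearized equation. It is independent of $P'$, because $\xi'(0)=0\neq P''(0)$. Linearizing $H=0$ gives

$$P'\xi'''-P''\xi''+(P'''+\nu P')\xi'+f(P)\xi=0. \tag{11}$$

This says that the symplectic product of $P'$ and $\xi$ vanishes.

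By Lemma 2(c), $w_n$ is slower than $P$ at each level. In the limit this gives $\Omega\equiv P'\xi'-P''\xi\ge0$.

Suppose that $\Omega(x_*)=0$. Subtracting a multiple of $P'$ from $\xi$ changes neither $\Omega$ nor (11), so we may assume $\xi=\xi'=0$ at $x_*$.

- If $P'(x_*)\neq0$, then $\Omega'(x_*)=0$ gives $\xi''=0$, and (11) gives $\xi'''=0$.
- If $P'(x_*)=0$, then (11) gives $\xi''=0$. The leading term of $\Omega$ is $\frac13P''\xi'''(x-x_*)^3$, so again $\xi'''=0$.

Both cases contradict $\xi\not\equiv0$. Hence $\Omega>0$.

Jacobi's identity [19, Ch. 2] applies to any two solutions with zero symplectic product and nonvanishing Wronskian $\Omega$. For compactly supported $\psi$ it reads $Q[\psi]=\int(\mathrm{Wr}[P',\xi,\psi]/\Omega)^2dx$, where $\mathrm{Wr}$ is the Wronskian of the three functions. The lemma follows by density. ∎

## Appendix B: Periodic patterns for $\eta\ge0$

**Lemma 10.** *Let $\eta\ge0$.*

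*(a) Let a lap rise from a minimum $m<0$, at which $w'''\ge0$, to a maximum $M\in(0,w_-)$. Then $M>|m|$, and $y(w)>y(-w)$ for $0<w\le|m|$.*

*(b) Let $P$ be a periodic solution made of such a lap and its mirror image. Then its action per period is positive. If $M\le b/2$, then $Q[P]<0$ over one period.*

*Proof.* (a) At the minimum $\Theta_0\ge0$, and by (5) $\Theta_0$ increases while $w<0$. So $w'w''>0$ at $w=0$. The function $D(w)=y(w)-y(-w)$ therefore has $D(0)=0$ and $D'(0)>0$. Since $F(-w)>F(w)\ge0$, Eq. (6) makes $D$ convex while it is positive. So $D$ increases, and $y$ cannot vanish on $(0,|m|]$.

(b) Take any $\ell\ge M$ with $\ell(b-\ell)\ge c$. All integrals are over one period. Integrating (2) gives

$$c\int P=\int P^2(b-P)\ge(b-\ell)\int P^2,$$

and so $\int P(\ell-P)\ge0$. With $v=y^{2/3}$, part (a) gives

$$\begin{aligned}\frac12\int P(P^2-m^2)(\ell-P)\,dx={}&\int_0^{|m|}w(w^2-m^2)\left[\frac{\ell-w}{v(w)}-\frac{\ell+w}{v(-w)}\right]dw\\&+\int_{|m|}^Mw(w^2-m^2)\frac{\ell-w}{v(w)}\,dw>0.\end{aligned}$$

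Therefore $\int P^3(\ell-P)>0$.

Multiplying (2) by $P$ and integrating shows that

$$\text{action}=\frac14\int P^3\Big(\frac{2b}3-P\Big),\qquad Q[P]=-2\int P^3\Big(\frac b2-P\Big).$$

Since $\eta\ge0$, we have $c\le2b^2/9$ and $w_-\le2b/3$. We may thus take $\ell=2b/3$, and also $\ell=b/2$ when $M\le b/2$. ∎

Applying Lemma 9 to $P$ times an increasingly wide cutoff gives $Q[P]\ge0$ over one period. Consequently there is no front when $\eta>0$ and $w_-\le b/2$.

## Appendix C: Mesas and primary states at $\eta_1$

We require that

$$|f(m)|<\tfrac25(b-3w_-)(w_m-m)^2\quad\text{for all }m<0\text{ with }F(m)\le F(w_m). \tag{12}$$

To check this near $\eta_f$, measure $w$ in units of $c/b$ and $f$ in units of $c^2/b$. As $\eta\to\eta_f$ we have $f\to w-w^2$, $w_m\to1$ and $w_-\to\frac32$. The constraint on $m$ becomes $|m|\le\frac12$, and (12) becomes $|m|<\frac25(1+|m|)$, which holds with a margin.

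Recall that every LS at $\eta_1$ lies below $w_-$.

**Every mesa is in $\mathcal K_0$.** Before the flank reaches $w_m-d$, Eq. (9) gives $\Theta_0>0$. At critical points $\Theta_0=-ww'''$, so by Lemma 2(c) and induction they are all expanding. The next critical point is a maximum on the plateau. If it precedes the centre, then $\Theta_{w_t}<0$ there. Since $w<w_-<w_t$, this means $w'''<0$, so the maximum is expanding. The next lap then descends below zero, which is impossible for a mesa. The maximum is therefore the centre.

**Every member of $\mathcal K_0$ is a mesa.** Its central maximum $M_2$ exceeds $w_m$, by (8) and (9). It suffices to show that the preceding maximum $M_1<M_2$ lies below $w_m$. Suppose not, and let $m$ be the minimum between them. By Step 1, $F(m)=\frac12w''^2<F(w_m)$, so (12) applies.

Let $h_2$ be the lap from $m$ up to $M_2$. Let $h_1$ be the mirror image of the lap from $M_1$ down to $m$. Put $\sigma=h_i-m$ and $D_i=M_i-m$, and let $A_i(r)$ be the action of $m+r\sigma$. Integration by parts gives $A_i'(1)=-D_ih_i'''$, evaluated at the top of the lap. Thus $A_1'(1)<0=A_2'(1)$.

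Since $f''\le-2(b-3w_-)$ below $w_-$, we have, for $m+rD_i\in[M_1,M_2]$,

$$\begin{aligned}r^2\frac{d}{dr}\frac{A_i'(r)}r&=\int\sigma\big[r\sigma f'(m+r\sigma)-f(m+r\sigma)\big]dx\\&\le\int\sigma\big[|f(m)|-(b-3w_-)r^2\sigma^2\big]dx.\end{aligned}$$

As $y$ is concave, $dx/d\sigma=y^{-2/3}$ is $\sigma^{-2/3}$ times a nondecreasing function. Hence

$$\frac{\int\sigma^3dx}{\int\sigma\,dx}\ge\frac{\int_0^{D_i}\sigma^{7/3}d\sigma}{\int_0^{D_i}\sigma^{1/3}d\sigma}=\frac25D_i^2.$$

By (12), $A_i'(r)/r$ is decreasing on this range. With $T=D_2/D_1>1$, it follows that $A_1(T)<A_1(1)$ and $A_2(1/T)\le A_2(1)$.

In terms of $y$, the action of a monotone profile is

$$\int\big(\tfrac29y_w^2-\tfrac\nu2y^{2/3}+Fy^{-2/3}\big)\,dw.$$

This functional is convex where $F\ge0$, and (6) is its Euler–Lagrange equation. For the profiles above, $y$ vanishes like the $3/4$ power of the distance to each end, so no boundary terms arise. Each solution lap therefore has no more action than the rescaled lap with the same end levels. We obtain

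$$A_2(1)\le A_1(T)<A_1(1)\le A_2(1/T)\le A_2(1),$$

a contradiction. ∎
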